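\documentclass[aps,prl,reprint]{revtex4-1}
\usepackage{amsmath,amssymb}
\usepackage{braket}
\newcommand{\id}{\mathrm{id}}
\newcommand{\poly}{\mathrm{poly}}

\begin{document}
\title{Efficient simulation of the surface code under weak circuit-level coherent error based on linear programming}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Free-fermionic methods simulate quantum error correction under special coherent errors, but they do not cover the surface code with coherent errors on both data and measurement qubits.
We construct a classical scheme that samples all the syndromes and the logical outcome of this circuit in polynomial time with a guaranteed accuracy.
Every operation may suffer an arbitrary local noise map of strength $\epsilon$ below a constant, together with stochastic Pauli errors of any strength.
For $N$ noise locations and total variation error $\delta$, the cost is $\poly(N)(N/\delta)^{O(1/\log(1/\epsilon))}$.
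The scheme reads each conditional probability from a linear program, and it applies to a class of low-density parity-check codes.
The same analysis gives a circuit-level error threshold under general local noise.
We also show that exact sampling is impossible for arbitrarily weak single-qubit rotations unless the polynomial hierarchy collapses.
\end{abstract}

\maketitle

{\it Introduction.---}
Predictions for quantum error correction (QEC) rest largely on classical simulation. Stochastic Pauli errors are covered by the Gottesman-Knill theorem \cite{AG}, whereas over-rotation, crosstalk, and amplitude damping are not. Suzuki, Fujii, and Koashi \cite{SFK} used free fermions to simulate the repetition code under coherent errors, and also the surface code when such errors are confined to the data qubits. They asked whether a two-dimensional circuit with local syndrome measurements can be simulated efficiently when the measurement qubits are affected as well.

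Exact fermionic samplers are now available for the surface code under single-axis rotations \cite{BEKP,VB}, with added stochastic readout errors \cite{MA}, and under $ZZ$ crosstalk alone \cite{DKK}. Coherent errors on the measurement qubits remain outside their scope \cite{Meer}. When rotations and crosstalk are combined, sampling with a multiplicative error is hard \cite{DKK}. For general noise, exact tensor-network contraction \cite{DP} and quasiprobability sampling \cite{HMF} have superpolynomial cost at a fixed noise strength. Perturbative schemes \cite{Miller,Hines} are fast, but they do not guarantee the accuracy of the whole distribution once the total error of the circuit is large. Rigorous samplers for general noisy circuits use other hypotheses, such as approximate Markovianity \cite{ZLJG} or depolarizing noise acting on unital circuits \cite{Nelson}.

Here, we answer the question of Ref.~\cite{SFK} for noise whose non-Pauli part is weaker than a constant independent of the circuit size. We give a polynomial-time sampler with any prescribed total variation error. The noise needs no special axis, no fermionic form, and no incoherent component. To our knowledge, no such sampler was known for the surface code under circuit-level coherent noise of any fixed strength. The main observation is that the probabilities of a syndrome history in locally modified circuits obey linear relations, and that all moderately bounded solutions of these relations nearly coincide. One solution can be found by linear programming.

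{\it Simulation of the QEC circuit.---}
Consider a stabilizer code with $n$ data qubits, checks $S_1,\ldots,S_r$, and one measurement qubit per check. The qubits are the vertices of a graph. The check $S_j$ is placed at its measurement qubit, which is adjacent to every qubit in the support of $S_j$. One constant $w$ bounds the degree of this graph and all other locality parameters. We require the following property for some length $\ell$.

(C) If a Pauli operator on the data commutes with all the checks and is supported in a connected set $Q$ of fewer than $\ell$ qubits, it is proportional to a product of checks within distance $w|Q|$ of $Q$.

The planar surface code of distance $d$ \cite{DKLP} satisfies (C) with $\ell=d$. Its qubits form a $(2d-1)\times(2d-1)$ grid, and the bounding box of $Q$ cannot reach two opposite sides. The $X$ and $Z$ parts of the operator thus consist of loops and of strings returning to the same side. These are products of checks in the box.

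The input $\ket{\Phi}$ is a stabilizer state in the code space, possibly entangled with $O(n)$ noiseless reference qubits. Each of $T$ cycles prepares fresh measurement qubits, copies the check values onto them by a constant-depth circuit on the graph, and measures them in the $Z$ basis. A noiseless cycle $T+1$ and a noiseless measurement of a logical Pauli operator follow. We call the string of all outcomes the record. It determines whether any given decoder succeeds.

Local completely positive trace-preserving (CPTP) maps act after the preparations, gates, and idle steps, and before the measurements. By conjugating with the remaining gates, we move them to just before the measurements of their cycle. This enlarges each support by a constant and preserves the distance from the identity. We thus obtain an ordered list of $N$ locations $e$, each with a CPTP map $\mathcal N_e$ on a connected set of at most $w$ qubits. A qubit belongs to at most $w$ locations per cycle. By adding identity maps, we give every qubit a single-qubit location in each of the $T$ cycles, so that the record has at most $2N$ bits. We assume
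\begin{equation}
\|\mathcal N_e-\id\|_\diamond\le\epsilon,\qquad \log_2N\le w\ell .
\label{model}
\end{equation}
For the surface code, the second condition allows up to $2^d$ cycles.

We also allow Pauli errors drawn in advance from any efficiently samplable distribution. Once drawn, they can be commuted to the end of the circuit. They then flip known bits of the record and conjugate each $\mathcal N_e$ by a Pauli operator, which preserves Eq.~(\ref{model}). It therefore suffices to treat the circuit without them.

We sample the record bit by bit in temporal order. Let $h$ be a prefix with probability $P(h)>0$, and let $O$ be the Pauli observable measured next. The task is to estimate its conditional expectation $\mu$ given $h$.

{\it Reduction to linear programming.---}
Let $\tau$ be the cycle in which $O$ is measured, with $\tau=T+1$ for the logical operator. We discard the later cycles and denote the set of remaining locations by $\Lambda$. Two locations are adjacent in the graph $\mathcal G$ if their cycles differ by at most one and their supports are within distance two. For $Y\subseteq\Lambda$, let $\bar Y$ consist of $Y$ and its neighbors in $\mathcal G$.

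We form a second graph $\mathcal G^+$ by adding to $\mathcal G$ a fixed balanced binary tree on $\Lambda$. Its diameter is at most $2\log_2N$, and its degree is at most a constant $\Delta$. Let $\|U\|$ be the size of the smallest $\mathcal G^+$-connected set containing $U$, with $\|\emptyset\|=0$. This quantity is monotone, and $\|U\cup V\|\le\|U\|+\|V\|$ whenever $U$ and $V$ intersect. A vertex lies in at most $(3\Delta)^j$ connected sets of size $j$ \cite{BCKL}. Hence at most $N(6\Delta)^j$ sets have $\|U\|=j$.

A pattern assigns to each location one of the at most $q:=4^w$ Pauli operators on its support. Its weight is the number of nontrivial entries. It explains $h$ if the circuit with these Pauli operators in place of the noise produces $h$. For each $h$ we fix an explanation $R=R(h)$ of minimum weight, and denote its support by $B\subseteq\Lambda$.

Let $P_U(h)$ be the probability of $h$ when $\mathcal N_e$ is replaced by conjugation with $R_e$ for all $e\in U$, and put
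\begin{equation}
x_U:=P_U(h)/P(h).
\end{equation}
For $b:=12\Delta q$ and a parameter $K>1$, we call $h$ good if $x_U\le Kb^{\|U\|}$ for all $U\subseteq\Lambda$.

{\bf Lemma 1.} {\it A prefix of a given length is good with probability at least $1-N/K$.}

{\it Proof.} Each fixed pattern on $U$ defines a normalized distribution of prefixes, so
\begin{equation}
\sum_hP_U(h)\le q^{|U|}.
\label{norm}
\end{equation}
Markov's inequality and a union bound give a failure probability of at most $\sum_{j\ge1}N(6\Delta q/b)^j/K=N/K$. $\square$

Bounds that keep the outer noise maps intact, as Eq.~(\ref{norm}) does, are also used in the threshold proofs of Refs.~\cite{Han,KM}. The next lemma gives relations of the Kirkwood-Salsburg type \cite{GK}. It is proved in Appendices B and C.

{\bf Lemma 2.} {\it There are real numbers $u(Y)$ and $u_O(Y)$, computable from $R$ in time $\poly(N)2^{O(|Y|)}$, such that for all $e\notin U$,
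\begin{align}
x_U&=[e\notin B]\,x_{U\cup\{e\}}+\sideset{}{'}\sum_{Y\ni e}u(Y)\,x_{U\cup\bar Y},\label{KS}\\
\mu&=u_O(\emptyset)+\sideset{}{'}\sum_{Y\ne\emptyset}u_O(Y)\,x_{\bar Y}.\label{mu}
\end{align}
Here $[e\notin B]$ is an indicator. The prime imposes $Y\cap U=\emptyset$ and $\bar Y\cap B\subseteq Y\cup U$, with $U=\emptyset$ in Eq.~(\ref{mu}). There are positive integers $a$ and $C$, depending only on $w$, such that both coefficients vanish unless $\|\bar Y\|\le a|Y|$, and for $j\ge1$ and $\eta:=C\sqrt\epsilon$,
\begin{equation}
\sum_{Y\ni e,\,|Y|=j}|u(Y)|\le\eta^j,\qquad\sum_{|Y|=j}|u_O(Y)|\le\eta^j .
\label{decay}
\end{equation}}

At $e\in B$, the first term of Eq.~(\ref{KS}) is absent, and the others can interfere destructively. This obstructs the usual cluster expansion of $\log P(h)$. We instead treat the ratios as unknowns of a linear program, an idea introduced by Moitra for counting problems with nonnegative weights \cite{Moitra}.

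Let $\lambda$ be the largest integer with
\begin{equation}
\eta\,(b^3\lambda)^a\le1/5 .
\label{lambda}
\end{equation}
We choose $\epsilon_0$ so that $\lambda\ge2$ for $0<\epsilon\le\epsilon_0$, and set $k:=\lceil3\log K/\log\lambda\rceil$. Let $\mathcal T_{U,e}(x)$ be the right-hand side of Eq.~(\ref{KS}) truncated to $|Y|\le k$. The program has a variable $z_U$ for each $U$ with $\|U\|\le(a+1)k$. Its constraints are
\begin{gather}
z_\emptyset=1,\qquad0\le z_U\le Kb^{\|U\|},\label{LP1}\\
|z_U-\mathcal T_{U,e}(z)|\le\tfrac18Kb^{\|U\cup\{e\}\|}\lambda^{-k},\label{LP2}
\end{gather}
where the last one is imposed whenever $e\notin U$ and $\|U\cup\{e\}\|\le k$. From a solution we compute $\tilde\mu$ by substituting $z$ for $x$ in Eq.~(\ref{mu}), again truncated to $|Y|\le k$.

{\bf Lemma 3.} {\it If $h$ is good, the program is feasible, and every solution gives $|\tilde\mu-\mu|\le1/K$.}

The proof, in Appendix D, follows the determinants $x_Uz_V-z_Ux_V$. They vanish at $U=V$, and Eq.~(\ref{KS}) moves $U$ toward $V$ except in terms with small coefficients. No division is needed, so cancellations do no harm.

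{\it Result.---}
These lemmas give the main result, whose proof is completed in Appendix A. The constants $\epsilon_0$, $A$, and $A'$ depend only on $w$.

{\bf Theorem 1.} {\it Assume (C) and Eq.~(\ref{model}) with $\epsilon\le\epsilon_0$, and allow additional stochastic Pauli errors of any strength. For every $0<\delta<1$, the record can be sampled classically within total variation distance $\delta$ in time
\begin{equation}
\poly(N)\,(N/\delta)^{A/\log(1/\epsilon)},
\label{time}
\end{equation}
where the degree of the polynomial is independent of $\epsilon$.}

Since $\delta$ may be exponentially small in $d$, the scheme resolves rare logical failures. A logical error probability of order $p_{\rm L}$ can be estimated to a fixed relative accuracy with $O(1/p_{\rm L})$ calls to the decoder and a simulation time of $\poly(N)\,p_{\rm L}^{-1-A/\log(1/\epsilon)}$. As $\epsilon\to0$, the exponent approaches that of direct Monte Carlo sampling of Pauli noise.

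As an example, the noise map of Ref.~\cite{SFK} applies $e^{\pm i\theta X}$ with probabilities $(1\pm c)/2$, where $p=\sin^2\theta<1/2$. It multiplies an off-diagonal element in the $X$ basis by $\cos2\theta+ic\sin2\theta$. It is therefore a stochastic bit flip followed by $e^{i\phi X}$ with $\tan2\phi=c\tan2\theta$. This rotation has $\|\mathcal N-\id\|_\diamond=2\sin\phi\le\tan2\phi$. Theorem 1 thus covers the surface code with this noise on both kinds of qubits, in the phenomenological and circuit-based models, whenever
\begin{equation}
\frac{2c\sqrt{p(1-p)}}{1-2p}\le\epsilon_0 .
\end{equation}
This includes fully coherent noise at small $p$, and every $p<1/2$ at small $c$.

Equation (\ref{mu}) also bounds the logical error probability (see Appendix E).

{\bf Theorem 2.} {\it Assume (C) and Eq.~(\ref{model}) with $\epsilon\le\epsilon_0$, with all noise included in the maps $\mathcal N_e$. Let $\ket\Phi$ be an eigenstate of the measured logical operator. A decoder that uses a minimum-weight explanation of the syndromes fails with probability $p_{\rm L}\le(A'\epsilon)^{\ell/(2w+2)}$, where $A'\epsilon_0<1$.}

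Thresholds under coherent noise have recently been proved for topological codes \cite{TK} and, with ideal measurements, for low-density parity-check codes \cite{Han}. The circuit-level theorem of Ref.~\cite{Zhao} assumes linear confinement, which the surface code lacks. Theorem 2 treats repeated noisy measurements without that assumption.

Finally, the additive error in Theorem 1 cannot be removed (see Appendix F).

{\bf Theorem 3.} {\it Fix any $\theta_0>0$. Let each data and measurement qubit of the planar surface code undergo one rotation $e^{i\theta_eX}$ per cycle, with location-dependent angles $|\theta_e|\le\theta_0$. If the record can be sampled in classical polynomial time, exactly or with every probability correct within a fixed factor smaller than $\sqrt2$, the polynomial hierarchy collapses to its third level.}

The closest result is that of Ref.~\cite{DKK}, which combines rotations with two-qubit crosstalk in one ideal cycle. In Theorem 3, weak rotations of the measurement qubits take the place of the crosstalk.

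{\it Conclusion and discussion.---}
We have shown that the classical simulability of surface-code memory circuits survives arbitrary local non-Pauli noise of small constant strength. For weak noise, the question of Ref.~\cite{SFK} has a positive answer in total variation distance. It has a negative answer for exact sampling with arbitrary small angles, under a standard complexity assumption. With the trivial checks $S_j=Z_j$, Theorem 1 also samples constant-depth circuits of near-identity channels on any graph of bounded degree.

The constant $\epsilon_0$ supplied by the proof is far below experimental error rates, and we have not tested the scheme numerically. It does not replace the fermionic methods, which are exact at all angles for their special models. How far the simulable region extends, and whether it reaches the threshold for fully coherent noise, remain open.

\clearpage
\begin{widetext}
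\begin{center}
\textbf{\large Supplemental material}
\end{center}
\end{widetext}
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}

\section{Appendix A: The sampling procedure}
In this appendix, we derive Theorem 1 from Lemmas 1--3. We first describe how a pattern $G$ affects the record. Up to a phase, write the product of its entries in cycle $t$ as $E_t\otimes X^{f_t}Z^{g_t}$, where $E_t$ acts on the data and $f_t,g_t\in\mathbb F_2^r$. These are trivial in cycles without locations. Let $\sigma(E)\in\mathbb F_2^r$ be the syndrome of $E$, and put $E_{<t}:=E_1\cdots E_{t-1}$. The pattern flips the outcomes of cycle $t$ by
\begin{equation}
m_t(G)=f_t+\sigma(E_{<t}).
\label{flip}
\end{equation}
The detector $(j,t)$ is the $j$-th bit of
\begin{equation}
m_t+m_{t-1}=f_t+f_{t-1}+\sigma(E_{t-1}).
\end{equation}
The locations that affect a given detector are pairwise adjacent in $\mathcal G$.

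We call $G$ silent if it flips no bit of $h$. This is equivalent to the vanishing of the detectors at the positions of $h$. Hence a pattern supported in $Y$ is silent if and only if its restriction to each component of $Y$ is silent. Components always refer to $\mathcal G$, and patterns are multiplied entry by entry.

Set $K:=\lceil3N^2/\delta\rceil$, and start from the empty prefix and the trivial pattern. We repeat three processes. If one of them fails, we output an arbitrary record.

{\it Process 1 --- Estimation\\}
Find a solution of Eqs.~(\ref{LP1}) and (\ref{LP2}), compute $\tilde\mu$, and clip it to $[-1,1]$.

{\it Process 2 --- Sampling\\}
Draw the next bit $s$ with probability $(1+(-1)^s\tilde\mu)/2$. Stop if it is the logical outcome.

{\it Process 3 --- Update of the explanation\\}
Consider the explanations of $hs$ that differ from $R(h)$ on a $\mathcal G$-connected set, possibly empty. We define $R(hs)$ as the lexicographically first of the lightest ones. The algorithm performs this search only over sets of size at most $k$.

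{\it Correctness of the update\\}
We first check that $R(hs)$ has minimum weight among all explanations. Explanations exist when $P(hs)>0$, as is seen by expanding the noise in Pauli operators. If $R=R(h)$ explains $hs$, there is nothing to prove. Otherwise, let $R_1$ be a lightest explanation of $hs$. Each component of the support of $RR_1$ is silent for $h$, and exactly one component flips the new detector. Exchange $R$ and $R_1$ on that component. This turns $R$ into an explanation of $hs$, leaves $R_1$ an explanation of $h$, and preserves the sum of the weights. The modified $R_1$ is no lighter than $R$. Thus the modified $R$ is no heavier than $R_1$, as required.

Next we show that the restricted search suffices when $hs$ is good. For any good prefix and any $S\subseteq B$, we claim
\begin{equation}
x_U\le Kb^{\|U\cup S\|}(b^2\lambda)^{-|S\setminus U|}.
\label{peierls}
\end{equation}
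We use induction on $|S\setminus U|$. The case $S\subseteq U$ is the definition of a good prefix. Otherwise, apply Eq.~(\ref{KS}) at $e\in S\setminus U$, where the first term is absent. Adding $\bar Y$ to $U$ raises $\|U\cup S\|$ by at most $a|Y|$, and lowers $|S\setminus U|$ by at least one and at most $a|Y|$. Hence $x_U$ is at most the right-hand side of Eq.~(\ref{peierls}) times $\sum_{j\ge1}\eta^j(b^3\lambda)^{aj}\le1/4$. This proves the claim.

Let $Y$ be the set on which $R(h)$ and $R(hs)$ differ, and let $B$ and $B'$ be their supports. We have $Y\subseteq B\cup B'$, and $|B'\cap Y|\ge|B\cap Y|$ by the minimality of $R(h)$. Thus $|B'\cap Y|\ge|Y|/2$. Equation (\ref{peierls}) for the prefix $hs$, with $U=\emptyset$ and $S=B'\cap Y$, gives $1\le K\lambda^{-|Y|/2}$. Therefore $|Y|\le k$.

{\it Accuracy\\}
Couple the true and simulated records bit by bit. While they agree and all prefixes are good, the algorithm holds the correct $R(h)$. By Lemma 3, the next bits then differ with probability at most $1/(2K)$. Adding the probability of a bad true prefix from Lemma 1, the total variation distance is at most
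\begin{equation}
2N\left(\frac NK+\frac1{2K}\right)\le\delta .
\end{equation}

{\it Time efficiency\\}
We take the noise maps to be specified by rational numbers, and suppress the polynomial dependence on their bit length. Enumerating connected sets yields the $\poly(N)2^{O(k)}$ variables, constraints, and candidate updates. The coefficients are computed by Lemma 2, and a linear program is solvable in time polynomial in its size. The total time is $\poly(N)2^{O(k)}$. Equation (\ref{lambda}) gives $\log\lambda=\Theta(\log(1/\epsilon))$, and Eq.~(\ref{time}) follows. $\square$

\section{Appendix B: Factorization of fault clusters}
For $Y\subseteq\Lambda$, place $\mathcal N_e$ on $Y\cap B$, $\mathcal N_e-\id$ on $Y\setminus B$, and conjugation with $R_e$ outside $Y$. Defer all measurements, and let $\rho^Y$ be the resulting Hermitian output operator. With $\Pi_h$ the projector onto the outcomes $h$, define
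\begin{equation}
W(Y):={\rm tr}(\Pi_h\rho^Y),\quad W_O(Y):={\rm tr}(O\Pi_h\rho^Y).
\end{equation}
In particular, $W(\emptyset)=1$.

These weights need not factorize over the components of $Y$. Separate loops of $X$ and $Z$ faults can wind around each other in space-time, and large components can act on the logical state. Winding signs also arise in expansions of $\mathbb Z_2$ gauge theory \cite{FM}. We control both effects by the following relation.

Put $\kappa:=2w(w+1)$. Two components $\gamma,\gamma'$ are linked if their distance in $\mathcal G^+$ is at most $\kappa\min(|\gamma|,|\gamma'|)$. We assign a location $o$ to the observable. If $O$ is $Z$ on the $j$-th measurement qubit, $o$ is a location of that qubit in cycle $\min(\tau,T)$. If $O$ is logical, $o$ is arbitrary. A component $\gamma$ is linked to $O$ if it is within distance $\kappa|\gamma|$ of $o$ in $\mathcal G^+$.

The supports of the locations in $\gamma$ lie in a connected set $Q(\gamma)$ of at most $(w+1)|\gamma|$ qubits, obtained by adding at most one qubit per edge of a spanning tree. We call $\gamma$ small if $(w+1)|\gamma|<\ell$, and large otherwise. A large component has $\kappa|\gamma|\ge2\log_2N$. It is therefore linked to $O$ and to every other large component.

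{\bf Lemma 4.} {\it (i) Both $|W(Y)|$ and $|W_O(Y)|$ are at most $(q^2\sqrt\epsilon)^{|Y|}$, and both weights are computable in time $\poly(N)2^{O(|Y|)}$.

(ii) Divide the components of $Y$ into two groups with no link between them, with unions $Y_1$ and $Y_2$. Then $W(Y)=W(Y_1)W(Y_2)$. If in addition no component of $Y_2$ is linked to $O$, then $W_O(Y)=W_O(Y_1)W(Y_2)$.

(iii) If $O$ is logical and all components of $Y$ are small, then $W_O(Y)=W_O(\emptyset)W(Y)$.}

{\it Proof of (i).}
On fresh measurement qubits, an ideal cycle acts as the Clifford unitary
\[
\prod_j\left(\frac{I+S_j}2\otimes I+\frac{I-S_j}2\otimes X_j\right).
\]
Let $\ket\Omega$ be the output of these unitaries with $R$ inserted. It is an eigenstate of all the checks and of $Z$ on every measurement qubit, and $\Pi_h\ket\Omega=\ket\Omega$.

Expand the map at each $e\in Y$ as $\rho\mapsto\sum\chi_e(F_e,F'_e)F_e\rho F'_e$ over Pauli operators, and put $G_e=F_eR_e$ and $G'_e=F'_eR_e$. Let $\hat G_e$ be $G_e$ propagated to the end of the circuit containing $R$. Let $\hat G$ be the product of the $\hat G_e$, with later factors on the left. Then
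\begin{equation}
W_O(Y)=\sum_{F,F'}\prod_{e\in Y}\chi_e(F_e,F'_e)\,
\bra\Omega\hat G'^\dagger O\Pi_h\hat G\ket\Omega ,
\label{pauli}
\end{equation}
and $W(Y)$ is obtained by replacing $O$ with $I$. There are at most $q^{2|Y|}$ terms. Each matrix element has modulus at most one and is a stabilizer computation \cite{AG}.

Call a pattern $D$ closed if $m_t(D)=0$ for all $t\le\tau+1$, where $f_{\tau+1}=0$. This means that $D$ flips no measurement qubit and no final check value. The matrix element vanishes unless $G$ and $G'$ are silent and $D=GG'$ is closed. When these conditions hold, $\Pi_h$ can be omitted.

If $G$ is silent, then $F$ on $Y$ together with $R$ outside $Y$ explains $h$. As in threshold proofs for stochastic noise \cite{DKLP,Gottesman}, the minimality of $R$ forces $F_e\ne I$ on at least $|Y\cap B|$ locations. The $\chi_e$ are entries of a normalized Choi matrix. Thus $|\chi_e|\le\epsilon$ if $F_e\ne I$ or $e\notin B$, and $|\chi_e|\le1$ otherwise. Each nonzero term therefore has at least $\max(|Y\cap B|,|Y\setminus B|)\ge|Y|/2$ factors bounded by $\epsilon$. This proves (i).

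{\it Proof of (ii) and (iii).}
For $W$, we may assume that all components of $Y_2$ are small, by exchanging the groups if necessary. For $W_O$, this follows from the hypothesis. For (iii), we take $Y_1=\emptyset$.

We show that Eq.~(\ref{pauli}) factorizes term by term. Silence and closedness are conditions on detectors, so they hold if and only if they hold on every component. We may assume them, since both sides vanish otherwise.

Write $[P,P']=0$ or $1$ according as two Pauli operators commute or anticommute, and define
\begin{equation}
\beta(G,H):=\sum_{e\ \text{before}\ e'}[\hat G_e,\hat H_{e'}]\pmod2 .
\end{equation}
This form is bilinear. For patterns on disjoint sets of locations, $[\hat G,\hat H]=\beta(G,H)+\beta(H,G)$. Let subscripts denote restriction to $Y_1$ and $Y_2$. Reordering gives $\hat G=(-1)^{\beta(G_1,G_2)}\hat G_1\hat G_2$, and likewise for $\hat G'$. Moving $\hat G_2'^\dagger$ to the right, we obtain
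\begin{equation}
\hat G'^\dagger O\hat G=(-1)^\xi(\hat G_1'^\dagger O\hat G_1)(\hat G_2'^\dagger\hat G_2),
\end{equation}
where
\begin{align}
\xi&=\beta(G_1,G_2)+\beta(G'_1,G'_2)+[\hat G'_2,\hat D_1]+[\hat G'_2,O]\nonumber\\
&=\beta(G_1,D_2)+\beta(G'_2,D_1)+[\hat G'_2,O].
\label{xi}
\end{align}
By (C), a closed pattern on a small component propagates to a product of checks and of $Z$ operators on measurement qubits, up to a phase. Hence $\ket\Omega$ is an eigenvector of $\hat G_2'^\dagger\hat G_2$. It remains to show that $\xi=0$.

Consider the last term of Eq.~(\ref{xi}), which is absent for $W$. If $O$ is $Z$ on a measurement qubit, a silent pattern anticommutes with it only by flipping the next detector. This requires a location equal or adjacent to $o$, and $Y_2$ has none. If $O$ is logical, $h$ includes cycle $T+1$, so every silent pattern is closed. Then $\hat G'_2$ is a product of the kind just described, and it commutes with $O$.

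For the other two terms, it suffices to prove $\beta(G,D)=0$ for a silent $G$ and a closed $D$ on two unlinked components. Their locations in a common cycle have disjoint supports. A data fault $E$ adds $X^{\sigma(E)}$ to the measurement qubits of every later cycle, and faults on measurement qubits do not spread. With $S^g:=\prod_jS_j^{g_j}$, we thus have
\begin{equation}
\beta(G,D)=\sum_{t\le\tau}[E_{<t}(G),\,E_t(D)S^{g_t(D)}].
\label{beta}
\end{equation}
Let $\gamma$ be the smaller of the two components, which must be small. Let it occupy cycles $t_0,\ldots,t_1$. Call a qubit near if it is within distance $w|Q(\gamma)|$ of $Q(\gamma)$. Then:

$(*)$ The other component acts on no near qubit in cycles $t_0-1,\ldots,t_1+1$.

Indeed, such a location would be joined to $\gamma$, through single-qubit locations, by a path of length at most $w(w+1)|\gamma|+1\le\kappa|\gamma|$.

Suppose first that $D$ lies on $\gamma$. Only $t_0\le t\le t_1$ contribute to Eq.~(\ref{beta}), and the second arguments are supported on near qubits. By $(*)$, we may replace $E_{<t}(G)$ with $E_{<t_0-1}(G)$. The sum is then zero if $t_0=1$. Otherwise, (C) shows that the product of the second arguments is proportional to $S^J$, with $J$ supported on near checks. Since $G$ is silent and $t_0-1<\tau$, Eq.~(\ref{flip}) and $(*)$ give
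\[
\beta(G,D)=J\cdot\sigma(E_{<t_0-1}(G))=J\cdot f_{t_0-1}(G)=0 .
\]

Suppose next that $G$ lies on $\gamma$. The terms with $t\le t_0$ vanish trivially, and those with $t_0<t\le t_1+1$ vanish by $(*)$. If $t_1+1\ge\tau$, no other term exists. Otherwise, silence gives $\sigma(E_{<t_1+1}(G))=0$. By (C), $E_{<t}(G)\propto S^J$ for all $t>t_1$, with $J$ supported on near checks. Since $D$ is closed,
\[
\beta(G,D)=J\cdot\sum_{t>t_1}\sigma(E_t(D))=J\cdot f_{t_1+1}(D)=0,
\]
where the last step again uses $(*)$. $\square$

\section{Appendix C: Derivation of the linear relations}
Here we prove Lemma 2. Regard the components of $Y$ as objects, and assign to each collection of them the weight $W$ of its union. For $Y\ne\emptyset$, define the cumulant
\begin{equation}
u(Y):=\sum_\pi(-1)^{|\pi|-1}(|\pi|-1)!\prod_{I\in\pi}W(I),
\label{cumulant}
\end{equation}
where $\pi$ runs over the partitions of the objects. We define $u_O(Y)$ in the same way with one more object $O$, using $W_O$ for the block that contains it. The moment-cumulant relations read
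\begin{align}
W(Y)&=\sum_{Y'\ni e}u(Y')W(Y\setminus Y')\quad(e\in Y),\label{mc1}\\
W_O(Y)&=\sum_{Y'}u_O(Y')W(Y\setminus Y'),\label{mc2}
\end{align}
where $Y'$ runs over unions of components of $Y$, including the empty one in Eq.~(\ref{mc2}). Solving them recursively gives the stated computing time.

{\it The relations\\}
Writing $\mathcal N_e=\id+(\mathcal N_e-\id)$ outside $U\cup B$, we have
\begin{equation}
P_U(h)=\sum_{B\setminus U\subseteq Y\subseteq\Lambda\setminus U}W(Y).
\label{PU}
\end{equation}
Fix $e\notin U$. The terms with $e\notin Y$ sum to $[e\notin B]P_{U\cup\{e\}}(h)$. In the other terms, insert Eq.~(\ref{mc1}) and fix $Y'$. The remainder $Y\setminus Y'$ ranges over the subsets of $\Lambda\setminus(U\cup\bar Y')$ that contain $B\setminus(U\cup Y')$. There is no such subset unless $\bar Y'\cap B\subseteq Y'\cup U$. In that case their weights sum to $P_{U\cup\bar Y'}(h)$, by Eq.~(\ref{PU}). Division by $P(h)$ gives Eq.~(\ref{KS}). The same steps applied to $P(h)\mu=\sum_{Y\supseteq B}W_O(Y)$, with Eq.~(\ref{mc2}), give Eq.~(\ref{mu}).

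{\it Bound on one coefficient\\}
We follow the argument for cumulants on a dependency graph \cite{FMN}. Let $H$ be the graph of links among the objects, and let ${\rm st}(H)$ be its number of spanning trees. By Lemma 4(ii), each block in Eq.~(\ref{cumulant}) factorizes into its $H$-connected pieces. Collect the terms that give the same partition $\pi'$ into pieces.

The coefficient of $\pi'$ is the sum of $(-1)^{|\pi|-1}(|\pi|-1)!$ over the partitions of the contracted graph $H/\pi'$ into independent sets. This is the linear coefficient of the chromatic polynomial of $H/\pi'$. It equals the sum of $(-1)^{\#\text{edges}}$ over the connected spanning subgraphs, whose modulus is at most ${\rm st}(H/\pi')$ by Penrose's inequality \cite{Penrose}.

A spanning tree of $H/\pi'$ extends to one of $H$ by adding a spanning tree in each piece. Marking the added edges lets us recover both $\pi'$ and the original tree. Thus $\sum_{\pi'}{\rm st}(H/\pi')\le2^{|Y|}{\rm st}(H)$, and Lemma 4(i) gives
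\begin{equation}
|u(Y)|,\ |u_O(Y)|\le{\rm st}(H)\,(2q^2\sqrt\epsilon)^{|Y|},
\label{tree}
\end{equation}
each with its own graph $H$. In particular, the coefficient vanishes unless $H$ is connected.

Every component linked to $\gamma$ has a location within distance $\kappa|\gamma|$ of $\gamma$. The degree of $\gamma$ in $H$ is therefore at most $1+|\gamma|\Delta^{\kappa|\gamma|+1}\le C_1^{|\gamma|}$ for a constant $C_1$. Root $H$ at $O$ if it is present, and at any component otherwise. A spanning tree is determined by the parent of every other vertex, so ${\rm st}(H)\le C_1^{|Y|}$.

{\it Sum of the coefficients\\}
If $H$ is connected and $Y\ne\emptyset$, join each non-root component $\gamma$ to its parent by a path of length at most $\kappa|\gamma|$. This puts $Y$, and $o$ if present, in a $\mathcal G^+$-connected set of size at most $(\kappa+1)|Y|$. Hence $\|\bar Y\|\le a|Y|$ with $a:=\kappa+1+\Delta$. It also follows that at most $2(6\Delta)^{(\kappa+1)j}$ sets in either sum of Eq.~(\ref{decay}) have a connected $H$. Together with Eq.~(\ref{tree}), this proves Eq.~(\ref{decay}) for any $C\ge4q^2C_1(6\Delta)^{\kappa+1}$. $\square$

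\section{Appendix D: Accuracy of the linear program}
Here we prove Lemma 3. Let $h$ be good, so that $x$ satisfies Eq.~(\ref{LP1}). With $\nu=\|U\cup\{e\}\|$, the terms omitted from Eq.~(\ref{KS}) sum in modulus to at most
\begin{equation}
Kb^\nu\sum_{j>k}(\eta b^a)^j\le Kb^\nu\sum_{j>k}(5\lambda)^{-j}\le\frac{Kb^\nu\lambda^{-k}}{20}.
\label{tail}
\end{equation}
Thus $x$ also satisfies Eq.~(\ref{LP2}), and the program is feasible.

Let $z$ be any solution, and define
\begin{equation}
\mathcal D(U,V):=x_Uz_V-z_Ux_V .
\end{equation}
We claim that, whenever $\nu:=\|U\cup V\|\le(a+1)k$,
\begin{equation}
|\mathcal D(U,V)|\le M:=K^2\lambda^{-k}\,2^{|U\triangle V|}(b^2\lambda)^\nu ,
\label{det}
\end{equation}
where $\triangle$ denotes the symmetric difference. We use downward induction on $|U|+|V|$, which is bounded.

If $U=V$, the determinant is zero. If $\nu>k$, both products lie in $[0,K^2b^{2\nu}]$, and the claim follows. In the remaining case, antisymmetry lets us assume that there is some $e\in V\setminus U$. Expanding $x_U$ and $z_U$ at $e$ gives
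\begin{align}
\mathcal D(U,V)={}&[e\notin B]\,\mathcal D(U\cup\{e\},V)\nonumber\\
&+\sideset{}{'}\sum_{Y\ni e,\,|Y|\le k}u(Y)\,\mathcal D(U\cup\bar Y,V)+\zeta .
\end{align}
Both $x$ and $z$ obey Eqs.~(\ref{LP1}) and (\ref{LP2}), so the remainder satisfies
\[
|\zeta|\le2\cdot\tfrac18Kb^\nu\lambda^{-k}\cdot Kb^\nu\le M/4 .
\]
In the first term, the union is unchanged and the symmetric difference loses one element. By induction, its modulus is at most $M/2$.

In the term labeled by $Y$, the set $\bar Y$ meets $V$ at $e$. Hence both $\nu$ and $|U\triangle V|$ increase by at most $a|Y|\le ak$, and the induction hypothesis applies. By Eqs.~(\ref{decay}) and (\ref{lambda}), these terms contribute at most
\[
M\sum_{j\ge1}\eta^j(2b^2\lambda)^{aj}\le M\sum_{j\ge1}5^{-j}=M/4 .
\]
The three contributions add up to at most $M$, which proves Eq.~(\ref{det}).

Taking $V=\emptyset$ and using $x_\emptyset=z_\emptyset=1$, we find
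\begin{equation}
|x_U-z_U|\le K^2\lambda^{-k}(2b^2\lambda)^{\|U\|}.
\end{equation}
We insert this into Eq.~(\ref{mu}) and bound the omitted terms as in Eq.~(\ref{tail}). Since $\lambda^k\ge K^3$,
\[
|\tilde\mu-\mu|\le\frac{K^2\lambda^{-k}}4+\frac{K\lambda^{-k}}{20}\le\frac1K .\qquad\square
\]

\section{Appendix E: Logical error probability under weak noise}
To prove Theorem 2, let $h$ contain all the syndromes and let $O$ be the logical operator. Lemma 2 holds for any choice of minimum-weight explanations, so we use those of the decoder. Its prediction for $O$ is $\bra\Omega O\ket\Omega=u_O(\emptyset)=\pm1$. Therefore
\begin{equation}
p_{\rm L}=\frac12\sum_hP(h)\,|\mu-u_O(\emptyset)| .
\end{equation}
Lemma 4(iii) and Eq.~(\ref{mc2}) imply $u_O(Y)=0$ for every nonempty $Y$ whose components are all small. Only sets with $|Y|\ge\ell/(w+1)$ thus remain in the sum in Eq.~(\ref{mu}).

The bound (\ref{tree}), from which Eq.~(\ref{decay}) was obtained, does not depend on $h$. We may hence sum over $h$ first, using $\sum_hP(h)x_{\bar Y}\le q^{a|Y|}$ from Eq.~(\ref{norm}). Since $\eta q^a\le1/5$,
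\begin{equation}
p_{\rm L}\le\frac12\sum_{j\ge\ell/(w+1)}(\eta q^a)^j\le(\eta q^a)^{\ell/(w+1)} .
\end{equation}
This is Theorem 2 with $A'=C^2q^{2a}$. $\square$

\section{Appendix F: Hardness of exact sampling}
To prove Theorem 3, take the input $\ket{+_{\rm L}}$. We rotate the data qubits at the start of each cycle, and the measurement qubits of the $Z$ checks before readout. The detectors of the $Z$ checks form a cubic lattice with coordinates $(x,y,t)$. A data fault flips the two ends of a spatial edge, and a measurement fault flips those of a temporal edge. Each site in the boundary plane $x=1$ also has a dangling edge, which flips that site alone.

Two $X$-type patterns with the same detectors leave data errors that differ by $X$ checks and possibly by the logical $X$. These act trivially on $\ket{+_{\rm L}}$, so the amplitudes add. The detectors are therefore distributed as the $Z$-basis outcomes of
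\begin{equation}
\prod_{e=(u,v)}e^{i\theta_eX_uX_v}\ket{0\cdots0},
\label{iqp}
\end{equation}
with one qubit per detector and $X_v=I$ at the free end of a dangling edge. This is the multi-cycle form of the mapping to commuting circuits in Ref.~\cite{DKK}; see also Ref.~\cite{FujiiMorimae}.

Postselection turns small angles into arbitrary ones. Take a path of $2j+1\ge3$ edges from $u$ to $v$, and set all other angles at its interior sites to zero. Postselect the site between edges $j+1$ and $j+2$ on 1, and the other interior sites on 0. The faulty edges are then either the first $j+1$ or the last $j$. The induced operator is proportional to
\[
X_v(I+i\omega X_uX_v),\qquad
\omega=\frac{\tan\theta_1\cdots\tan\theta_{j+1}}{\tan\theta_{j+2}\cdots\tan\theta_{2j+1}} .
\]
Angles of modulus at most $\theta_0$ realize every real $\omega$. Up to a known flip of an outcome, the path implements $e^{i\alpha X_uX_v}$ with $\tan\alpha=\omega$.

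Place active sites at the points $(1,y,t)$ with $y$ and $t$ divisible by three. Join neighboring ones by straight paths of three edges. Join each one to the boundary by the path
\begin{align*}
(1,y,t)&\to(2,y,t)\to(2,y+1,t)\\
&\to(2,y+1,t+1)\to(1,y+1,t+1),
\end{align*}
followed by the dangling edge, which makes five edges. These paths have disjoint interiors. Setting the unused angles to zero, we obtain any postselected circuit of gates $e^{i\alpha X_uX_v}$ and $e^{i\alpha X_u}$ on a square lattice. We may assume $|\alpha|\le\pi/4$, since a shift by $\pi/2$ only flips outcomes.

After conjugation by Hadamard gates, such circuits include the preparation of a brickwork state followed by measurements in the $XY$ plane at multiples of $\pi/4$. These measurements are universal for quantum computation \cite{BFK}, and postselection removes the need to adapt them. The postselected QEC circuits therefore decide every language in $\mathsf{PostBQP}=\mathsf{PP}$ \cite{Aaronson}. As shown in Ref.~\cite{BJS}, a classical sampler for such a family with a multiplicative factor below $\sqrt2$ implies $\mathsf{PP}\subseteq\mathsf{PostBPP}$, and hence the collapse of the polynomial hierarchy to its third level. $\square$

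\end{document}
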